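# The parameterized complexity of finding secluded subgraphs with union-closed properties in directed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of finding large vertex sets that satisfy a given property and have at most $k$ out-neighbors in a directed graph. For every union-closed property, we show that there are $2^{O(k\log k)}$ maximal such sets that are reachable from a given root, and that they can be listed in $2^{O(k\log k)}n^{O(1)}$ time. In particular, Out-Secluded Strongly Connected Subgraph is fixed-parameter tractable, a case left open by Schmidt, Verma, and Mallek. The bound is tight if the boundary has several budgets. For Boolean constraints on the set reachable from the root, closure under unions is exactly what separates fixed-parameter tractability from W[1]-hardness.

## 1. Introduction

A part of a network is *secluded* if it has few neighbors in the rest of the network [3, 8]. In a directed network, the direction of these contacts matters. Consider a group in which every member can pass information to every other member. Only the out-neighbors of the group can learn this information, no matter how many vertices send information into the group. Finding a large group of this kind is the following problem, where $N^+(X)$ is the set of out-neighbors of $X$ outside $X$.

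**Problem (Out-Secluded Strongly Connected Subgraph).**
*Input:* A digraph $D=(V,E)$, weights $w\colon V\to\mathbb N$, and integers $k$ and $W$.
*Question:* Is there a set $X\subseteq V$ such that $D[X]$ is strongly connected, $w(X)\ge W$, and $|N^+(X)|\le k$?

The *In-Secluded* variant counts the in-neighbors instead, and the *Total-Secluded* variant counts all neighbors. Schmidt, Verma, and Mallek [16] showed that the total variant is fixed-parameter tractable with respect to $k$, with a triple-exponential dependence on $k$. The other two variants remained open. Their algorithm uses recursive understanding, which needs a small interface between the two sides of a cut. A set with few out-neighbors need not have such an interface.

The main feature of strong connectivity that we use is that two strongly connected sets with a common vertex have a strongly connected union. We therefore study a general problem. Call a set $X$ *rooted* at $s$ if $s\in X$ and all vertices of $X$ are reachable from $s$ in $D[X]$. Let $\partial X$ be the set of arcs leaving $X$.

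**Problem (Union-Closed Secluded Sets).**
*Input:* A digraph $D=(V,E)$, a root $s$, a partition $E=E_1\uplus\dots\uplus E_\gamma$ into *colors*, budgets $k_1,\dots,k_\gamma$ with sum $k$, and a family $\mathcal F\subseteq 2^V$ that is closed under unions.
*Task:* List all inclusion-wise maximal solutions. A *solution* is a rooted set $X\in\mathcal F$ with $|\partial X\cap E_i|\le k_i$ for all $i$.

The family is given by an oracle. For $U\subseteq V$, the oracle returns the largest member of $\mathcal F$ contained in $U$, or $\bot$ if there is none. In all our applications it runs in polynomial time.

**Our contributions.** We show that Union-Closed Secluded Sets has $2^{O(k\log k)}$ maximal solutions and is solvable in deterministic $2^{O(k\log k)}n^{O(1)}$ time. Table 1 lists the consequences.

| Problem | Earlier work | This work |
|---|---|---|
| Union-Closed Secluded Sets | – | $2^{O(k\log k)}$ (Thm. 3.1) |
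| Out-/In-Secluded Strongly Connected Subgraph | open [16] | $2^{O(k\log k)}$ (Thm. 4.1) |
| Total-Secluded Strongly Connected Subgraph | triple-exponential [16] | $2^{O(k\log k)}$ (Thm. 4.1) |
| Number of multi-budgeted important cuts | $2^{O(k^2\log k)}$ [12] | $2^{\Theta(k\log k)}$ (Thm. 5.1) |
| $\Gamma$-Constrained Reachability | – | FPT or W[1]-hard (Thm. 6.1) |

*Table 1: Overview of the results. Running times omit polynomial factors.*

**Related work.** Secluded paths and Steiner trees were introduced by Chechik et al. [3]. Golovach et al. [8] gave fixed-parameter algorithms for connected secluded subgraphs of undirected graphs that avoid a finite set of induced subgraphs. Jansen, de Kroon, and Włodarczyk [9] made these algorithms single-exponential by generalizing the *important separators* of Marx [13], of which there are at most $4^k$ [4].

The properties in [9] are hereditary, and such properties behave badly in digraphs. Finding out-secluded weakly connected acyclic subgraphs is W[1]-hard [16]. Blažej et al. [2] recently bounded the number of maximal source sides with a hereditary CMSO property in Eulerian and balanced digraphs, and pointed out that there is no such bound in general digraphs. For union-closed properties, our bound needs no assumption on the digraph and does not depend on the property. Kenig [10] studied important separators that keep prescribed terminals connected, and Kratsch et al. [12] studied important cuts with several budgets.

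Our proof builds on two ideas from the *flow-augmentation* technique of Kim et al. [11]. The first is to raise the maximum flow by adding infinite-capacity arcs that respect the unknown solution. The second is to avoid the few members of a nested sequence of cuts that the solution damages. Flow-augmentation turns a minimal $s$-$t$ cut into a minimum cut, and Anand, Saranurak, and Wang [1] recently gave a rooted version. The boundary of our solutions need not be a minimal cut. Some of its arcs may be cut only to keep out vertices that would violate the property, and which vertices these are depends on the other cut arcs. We therefore interleave augmentation with calls to the oracle, and we do not use either theorem as a black box.

Computing a largest member of a union-closed family by repeatedly removing vertices is standard, for example in supervisory control [15]. Our derandomization is the modular hashing of Fredman, Komlós, and Szemerédi [7].

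**Preliminary observations.** The rooted sets with $|\partial X|\le k$ are exactly the sets that can be made the set of vertices reachable from $s$ by deleting at most $k$ arcs. An arc can be made undeletable by replacing it with $k+1$ parallel copies.

The requirement of being rooted cannot be dropped. Give each element of a Hitting Set instance one arc to a new vertex, and let $\mathcal F$ be the family of hitting sets. Then $\mathcal F$ is union-closed, and finding $X\in\mathcal F$ with $|\partial X|\le k$ is W[2]-hard.

**Organization.** Section 2 fixes notation, and Section 3 proves the main theorem. We apply it to strongly connected subgraphs in Section 4, to multi-budgeted cuts in Section 5, and to Boolean constraints in Section 6. Section 7 lists open questions.

## 2. Preliminaries

We write $[p]$ for $\{1,\dots,p\}$ and refer to [5] for the basics of parameterized complexity.

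**Graph theory.** Digraphs may have parallel arcs. An arc $(u,v)$ has *tail* $u$ and *head* $v$. It *leaves* a set $X$ if $u\in X$ and $v\notin X$. We let $n=|V|+|E|$. We may assume $2\le k\le n+2$: lower each $k_i$ to at most $|E_i|$ and, if necessary, add a color without arcs.

**Flows.** A *network* $H$ is a digraph with terminals $s$ and $t$ whose arcs have capacity $1$ or $\infty$. Let $\lambda(H)$ be the value of a maximum $s$-$t$ flow. If $\lambda(H)$ is finite, then some maximum flow is the sum of $\lambda(H)$ simple $s$-$t$ paths, which we call its *flow paths*.

The *residual graph* of this flow contains every unsaturated arc and the reverse of every arc that carries flow. Let $\operatorname{cl}(x)$ be the set of vertices reachable from $x$ in the residual graph. We use two standard facts.

- **(R1)** If no residual arc leaves a set $A$ with $s\in A$, then $A$ meets each flow path in an initial subpath.
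- **(R2)** If $s\in A$ and $t\notin A$, then the residual capacity leaving $A$ equals the capacity leaving $A$ minus $\lambda(H)$. In particular, if the capacity leaving $A$ is at most $k$, then at most $k$ residual arcs leave $A$.

**Cores.** The rooted members of $\mathcal F$ are closed under unions. Let $\operatorname{core}(U)$ be the largest rooted member of $\mathcal F$ contained in $U$, or $\bot$ if there is none.

To compute it, alternately replace $U$ by the answer of the oracle and by the set of vertices reachable from $s$ in $D[U]$, until $U$ no longer changes. Return $\bot$ if the oracle does so or if $s$ is removed. Neither step removes a vertex of a rooted member contained in $U$. Hence $\operatorname{core}(U)$ is computable in polynomial time, where an oracle call counts as one step.

## 3. Union-Closed Secluded Sets

This section is devoted to the following theorem.

**Theorem 3.1.** *An instance of Union-Closed Secluded Sets has at most $(2k+1)(33k^4)^{2k}$ maximal solutions. They can be listed deterministically in $2^{O(k\log k)}n^{O(1)}$ time.*

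The algorithm starts with the largest rooted member of $\mathcal F$ and shrinks it until only a few *protected* arcs leave it. An unknown solution $X$ is lost in this process only if one of its boundary arcs was not protected.

We do not try to guess this arc. Instead, we use the failed attempt to build a flow network and make one of $\operatorname{poly}(k,\log n)$ choices. The right choice either raises the flow or protects one more boundary arc of $X$. Each of these can happen at most $k$ times.

### 3.1. Shrinking with protected arcs

**Definition 3.2.** A *track of color $i$* is a sequence $\sigma$ of distinct arcs from $E_i$. The *first exit* of a set $U\subseteq V$ on $\sigma$ is the first arc of $\sigma$ whose head is not in $U$, if there is one. The track *pins* an arc $z\in\partial X$ *for $X$* if $z$ occurs in $\sigma$ and all earlier arcs of $\sigma$ have both ends in $X$.

The arcs of a track need not form a path. The following is immediate from the definition.

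**Observation 3.3.** *If $\sigma$ pins $z$ for $X$, and $U\supseteq X$ satisfies $z\in\partial U$, then $z$ is the first exit of $U$ on $\sigma$.*

Given a list $\Sigma$ of tracks, the procedure $\mathrm{Shrink}(\Sigma)$ works as follows.

1. Let $U:=\operatorname{core}(V)$.
2. While $U\ne\bot$ and some arc $b\in\partial U$ is not the first exit of $U$ on any track of $\Sigma$, record $b$ and let $U:=\operatorname{core}(U\setminus\{\operatorname{tail}(b)\})$.
3. Return the final value $U^*$ of $U$. Also return the recorded arcs $b_1,\dots,b_m$, numbered in *reverse* order, so that $b_m$ was recorded first.

If several arcs qualify in step 2, we take the first in some fixed order. Each iteration removes a vertex. Thus $m\le|V|$, and the procedure runs in polynomial time. We say that it *covers* $X$ if $U^*\neq\bot$ and $X\subseteq U^*$.

**Lemma 3.4.**

(i) *If $\Sigma$ has at most $k_i$ tracks of each color $i$ and $U^*\ne\bot$, then $U^*$ is a solution.*

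(ii) *If a solution $X$ is not covered, then there is an index $j\in[m]$ such that $b_j\in\partial X$, no track of $\Sigma$ pins $b_j$ for $X$, and none of the heads of $b_j,\dots,b_m$ is in $X$.*

*Proof.* (i) The set $U^*$ is a rooted member of $\mathcal F$. Every arc of $\partial U^*$ is its first exit on a track of the same color, and each track has at most one first exit.

(ii) Initially $X\subseteq U$. Consider the first iteration after which this fails, and let $b_j$ be the arc recorded in it. Since $X$ is a rooted member of $\mathcal F$, we have $\operatorname{tail}(b_j)\in X$. Each of $b_j,\dots,b_m$ left a superset of $X$ when it was recorded, so its head is not in $X$. In particular, $b_j\in\partial X$. By Observation 3.3, an arc pinned for $X$ would not have been recorded in this iteration. ∎

### 3.2. States and moves

A *state* is a pair $(H,\Sigma)$ of a network $H$ and a list $\Sigma$ of tracks. The network contains $D$, a sink $t\notin V$, and possibly further vertices. The arcs of $D$ have capacity one, and all other arcs are *infinite*.

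For each track $(c_1,\dots,c_h)$ in $\Sigma$, the network contains a *rail* $(x_0,x_1,\dots,x_h)$. Here $x_0=s$, and $x_1,\dots,x_h$ are new vertices with infinite arcs
$$(x_a,x_{a-1})\quad\text{and}\quad(x_a,\operatorname{tail}(c_a))\qquad\text{for all } a\in[h].$$
We also regard the one-element sequence $(s)$ as a rail.

The *initial state* consists of $D$, the isolated vertex $t$, and no tracks. A state is *admissible* if $\lambda(H)\le k$ and $\Sigma$ has at most $k_i$ tracks of each color $i$.

**Definition 3.5.** A state with tracks $\sigma_1,\dots,\sigma_r$ *fits* a solution $X$ if there is a set $\widehat X\subseteq V(H)$ with the following properties.

- **(F1)** $\widehat X\cap V=X$, $t\notin\widehat X$, and no infinite arc leaves $\widehat X$.
- **(F2)** The tracks $\sigma_1,\dots,\sigma_r$ pin pairwise distinct arcs $z_1,\dots,z_r$ for $X$. For each $g\in[r]$, some vertex of $\widehat X$ on the rail of $\sigma_g$ has an infinite arc to $\operatorname{tail}(z_g)$.

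The initial state fits every solution. By (F1), the arcs of $H$ that leave $\widehat X$ are exactly those of $\partial X$. Together with (F2), this shows that a state that fits some solution is admissible.

**Construction 3.6 (moves).** Let $(H,\Sigma)$ be admissible, and let $b_1,\dots,b_m$ be the arcs recorded by $\mathrm{Shrink}(\Sigma)$. If $m=0$, then there are no moves. Otherwise, let $y_0:=s$ and $y_{m+1}:=t$. Obtain $H'$ from $H$ by adding new vertices $y_1,\dots,y_m$ and the infinite arcs
$$(y_\ell,y_{\ell-1})\ \text{ for }\ell\in[m+1],\qquad(\operatorname{head}(b_\ell),y_\ell)\ \text{ for }\ell\in[m].$$
No simple $s$-$t$ path uses a new vertex, so $\lambda(H')=\lambda(H)$. Fix a maximum flow in $H'$ together with its flow paths. From now on, $\operatorname{cl}$ refers to the residual graph of this flow. For every rail $(x_0,\dots,x_h)$, the infinite arcs give
$$s\in\operatorname{cl}(x_0)\subseteq\operatorname{cl}(x_1)\subseteq\dots\subseteq\operatorname{cl}(x_h).$$
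There are two kinds of moves, and each produces a new state from $(H',\Sigma)$.

*Flow move.* Choose a rail $(x_0,\dots,x_h)$. For each $\ell\in[m+1]$, let $\psi(\ell)$ be the first vertex $x_a$ of the rail with $y_\ell\in\operatorname{cl}(x_a)$. If there is none, let $\psi(\ell):=t$. Add the infinite arcs $(y_{\ell-1},\psi(\ell))$ for all $\ell\in[m+1]$.

*Track move.* Choose a rail $(x_0,\dots,x_h)$, a flow path $Q$, and a color $i$ with $k_i>0$. Let $u_a$ be the last vertex of $Q$ in $\operatorname{cl}(x_a)$. The vertices $u_0,\dots,u_h$ appear on $Q$ in this order, possibly with repetitions. Let $w_1,\dots,w_p$ be the distinct ones, in order, and let $w_{p+1}:=t$. Note that $p\le |E|+1\le n$.

For $\mu\in[p]$, the *segment* $Q_\mu$ is the subpath of $Q$ from $w_\mu$ to $w_{\mu+1}$. Choose a set $I\subseteq[p]$. The new track consists of the arcs of $E_i$ on the segments $Q_\mu$ with $\mu\in I$, in their order along $Q$. Add this track to $\Sigma$ and its rail to the network.

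We first bound the number of consecutive moves.

**Lemma 3.7.** *Every move increases $\lambda(H)+|\Sigma|$. Hence, a sequence of moves through admissible states has length at most $2k$.*

*Proof.* Moves only add vertices and arcs, so $\lambda$ never decreases. A track move increases $|\Sigma|$.

Consider the residual graph of the fixed flow after a flow move. If $y_{\ell-1}$ is reachable from $s$, then so is $\psi(\ell)$. In that case $t$ or $y_\ell$ is reachable from $s$. Since $y_0=s$ and $y_{m+1}=t$, it follows by induction that there is an augmenting path. So $\lambda$ increases.

Finally, $\lambda(H)+|\Sigma|\le 2k$ holds in every admissible state. ∎

The next lemma is the main step. It shows that some move keeps the unknown solution, and that few segments have to be avoided in a track move.

**Lemma 3.8.** *Let $(H,\Sigma)$ fit a solution $X$ that is not covered by $\mathrm{Shrink}(\Sigma)$. Then one of the following holds.*

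(a) *Some flow move produces a state that fits $X$.*

(b) *There are a rail, a flow path, a color, an index $\mu\in[p]$, and a set $B\subseteq[p]\setminus\{\mu\}$ with $|B|\le 2k$ such that the corresponding track move produces a state that fits $X$ whenever $\mu\in I$ and $I\cap B=\emptyset$.*

*Proof.* Let $j$ be the index from Lemma 3.4(ii). Take $\widehat X$ from Definition 3.5 and add $y_1,\dots,y_{j-1}$ to it. Since $\operatorname{head}(b_\ell)\in X$ implies $\ell<j$, properties (F1) and (F2) now hold in $H'$.

Let $C$ be the union of the sets $\operatorname{cl}(x)$ over all rail vertices $x\in\widehat X$. Then $s\in C$, and no residual arc leaves $C$. By (F2), the tails of the pinned arcs $z_1,\dots,z_r$ lie in $C$.

*Case 1: $y_j\in C$.* Choose a rail with a vertex $x_a\in\widehat X$ such that $y_j\in\operatorname{cl}(x_a)$, and make the flow move for this rail.

Consider a new arc $(y_{\ell-1},\psi(\ell))$ with tail in $\widehat X$. Then $\ell\le j$, and so $y_\ell\in\operatorname{cl}(y_j)\subseteq\operatorname{cl}(x_a)$. Hence $\psi(\ell)\in\{x_0,\dots,x_a\}$, and these vertices lie in $\widehat X$ by (F1). Thus no new arc leaves $\widehat X$, and (a) holds.

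*Case 2: $y_j\notin C$.* Then $\operatorname{head}(b_j)\notin C$. Since $X$ is rooted, there is a path from $s$ to $\operatorname{tail}(b_j)$ in $D[X]$. Append $b_j$ to it and call the result $P$.

Some arc $e=(u,v)$ of $P$ leaves $C$, and its tail $u$ is in $X$. As $e$ is not a residual arc, it lies on a flow path $Q$. By (R1), $u$ is the last vertex of $Q$ in $C$.

Choose a rail $(x_0,\dots,x_h)$ with a vertex $x_{a^*}\in\widehat X$ such that $u\in\operatorname{cl}(x_{a^*})$. We use the notation of the track move for this rail and $Q$. Since $\operatorname{cl}(x_{a^*})\subseteq C$, we have $u=u_{a^*}=w_\nu$ for some $\nu\in[p]$.

*The arc to be pinned.* Follow $Q$ from $u$, and let $z$ be the first arc that leaves $\widehat X$. It exists because $u\in\widehat X$ and $t\notin\widehat X$. By (F1), $z\in\partial X$. Let $i$ be its color, and let $Q_\mu$ be the segment that contains it. Then $k_i>0$ and $\mu\ge\nu$.

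We claim that $z\notin\{z_1,\dots,z_r\}$. If $z=e$, then $z=b_j$, because $b_j$ is the only arc of $P$ that leaves $X$. This arc is not pinned by any track of $\Sigma$, by Lemma 3.4(ii). If $z\ne e$, then the tail of $z$ comes after $u$ on $Q$ and thus lies outside $C$. The tails of $z_1,\dots,z_r$ lie in $C$, so the claim follows.

*The segments to be avoided.* Let $B$ be the set of all $\kappa<\nu$ such that $Q_\kappa$ has a vertex outside $\widehat X$. We bound $|B|$ in two parts.

First, consider the indices $\kappa\in B$ with $w_\kappa\in\widehat X$. For these, $Q_\kappa$ contains an arc of $\partial X$. The segments are arc-disjoint, so there are at most $k$ such indices.

Second, consider the indices $\kappa\in B$ with $w_\kappa\notin\widehat X$. Let $a(\kappa)$ be the least $a$ with $u_a=w_\kappa$. These numbers are distinct and smaller than $a^*$, so $x_{a(\kappa)}\in\widehat X$. Put
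$$L_\kappa:=\operatorname{cl}(x_{a(\kappa)})\setminus\operatorname{cl}(x_{a(\kappa)-1}),\qquad\text{where }\operatorname{cl}(x_{-1}):=\emptyset .$$
The sets $L_\kappa$ are pairwise disjoint, and $w_\kappa\in L_\kappa$ by the choice of $a(\kappa)$.

Take a residual path from $x_{a(\kappa)}$ to $w_\kappa$. It stays inside $L_\kappa$, since no residual arc leaves $\operatorname{cl}(x_{a(\kappa)-1})$. It starts inside $\widehat X$ and ends outside, so it contains a residual arc that leaves $\widehat X$. Different indices give different arcs. By (R2), there are at most $k$ such indices. Altogether, $|B|\le 2k$.

*The new state.* Suppose that $\mu\in I$ and $I\cap B=\emptyset$. The selected segments before $Q_\nu$ lie inside $\widehat X$ by the definition of $B$. The subpath of $Q$ from $w_\nu$ to the tail of $z$ lies inside $\widehat X$ by the choice of $z$. Hence the new track $(c_1,\dots,c_{h'})$ pins $z$ for $X$.

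Let $z=c_a$, and add the vertices $x'_1,\dots,x'_a$ of the new rail to $\widehat X$. The tails of $c_1,\dots,c_a$ lie in $X$, so (F1) still holds. Property (F2) holds with $z_{r+1}:=z$. This proves (b). ∎

### 3.3. Counting and listing the maximal solutions

For the deterministic algorithm, it suffices to try residue classes for $I$.

**Lemma 3.9.** *Let $q_0:=\lceil 2k\log_2 n\rceil+7$. For all $\mu\in[n]$ and $B\subseteq[n]\setminus\{\mu\}$ with $|B|\le 2k$, there is a $q\in[q_0]$ such that $\kappa\not\equiv\mu\pmod q$ for all $\kappa\in B$.*

*Proof.* The product of the numbers $|\mu-\kappa|$ over $\kappa\in B$ is a positive integer of size at most $n^{2k}<2^{q_0}$. Nair [14] showed that $\operatorname{lcm}(1,\dots,q_0)\ge 2^{q_0}$ for $q_0\ge7$. Hence some $q\in[q_0]$ does not divide the product, and so it divides none of the factors. ∎

*Proof of Theorem 3.1.* In every admissible state that we visit, we run $\mathrm{Shrink}$ and output $U^*$ unless it is $\bot$. By Lemma 3.4(i), every output is a solution. An admissible state has at most $k+1$ rails, at most $k$ flow paths, and at most $k$ colors with a positive budget.

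*Counting.* Start in the initial state and make random moves until the state is inadmissible or the chosen kind of move is unavailable. Choose the kind of move, the rail, the flow path, and the color uniformly at random. Put each index into $I$ independently with probability $1/(2k+1)$.

Fix a maximal solution $X$. Suppose that the current state fits $X$ and that $X$ is not covered. By Lemma 3.8, the next state fits $X$ with probability at least
$$\frac1{2(k+1)k^2}\cdot\frac1{2k+1}\Bigl(1-\frac1{2k+1}\Bigr)^{2k}\ \ge\ \frac1{33k^4}.$$
Fitting states are admissible, so by Lemma 3.7 this situation occurs at most $2k$ times in a row. Hence, with probability at least $(33k^4)^{-2k}$, some output contains $X$. As $X$ is maximal, this output equals $X$.

One run has at most $2k+1$ outputs. Summing the probabilities over all maximal solutions shows that there are at most $(2k+1)(33k^4)^{2k}$ of them.

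*Listing.* Explore a search tree rooted at the initial state. From each admissible state, try all flow moves, and all track moves in which $I$ is a residue class modulo some $q\in[q_0]$. Discard inadmissible states.

By Lemmas 3.8 and 3.9, a state that fits an uncovered solution has a child that fits this solution. By Lemma 3.7, the admissible states have depth at most $2k$. Thus every solution is contained in an output, and the maximal outputs are exactly the maximal solutions.

Each state has at most $(k+1)(1+k^2q_0^2)$ children. Each move adds $O(n)$ vertices and arcs, so each state can be processed in polynomial time. Including the pairwise comparison of the outputs, the running time is $(k\log n)^{O(k)}n^{O(1)}$.

If $\log n\le k^2$, then $(\log n)^{O(k)}=2^{O(k\log k)}$. Otherwise $k<\sqrt{\log n}$, and $(\log n)^{O(k)}=n^{o(1)}$. The claimed running time follows. ∎

## 4. Strongly Connected Subgraph

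We now return to the problem from the introduction.

**Theorem 4.1.** *Out-Secluded, In-Secluded, and Total-Secluded Strongly Connected Subgraph can be solved in $2^{O(k\log k)}n^{O(1)}$ time.*

For the proof, we transfer Theorem 3.1 from leaving arcs to out-neighbors.

**Lemma 4.2.** *Let $\mathcal F$ be a union-closed family given by an oracle. Among the rooted sets $X\in\mathcal F$ with $|N^+(X)|\le k$, there are $2^{O(k\log k)}$ maximal ones. They can be listed in $2^{O(k\log k)}n^{O(1)}$ time.*

*Proof.* *Construction.* Obtain $D'$ from $D$ as follows. Replace each vertex $v$ by an arc $(v^-,v^+)$, and each arc $(u,v)$ by $k+1$ parallel arcs $(u^+,v^-)$. The root is $s^+$, and there is one color with budget $k$.

For $Y\subseteq V(D')$, let $\pi(Y):=\{v\mid v^+\in Y\}$, and let $\mathcal F':=\{Y\mid\pi(Y)\in\mathcal F\}$. This family is union-closed. To answer an oracle query $U$, query the oracle of $\mathcal F$ with $\pi(U)$. If the answer is a set $A$, return $\{v^-\mid v^-\in U\}\cup\{v^+\mid v\in A\}$. Otherwise return $\bot$.

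*Correctness.* Let $Y$ be a solution in $D'$. Then $\pi(Y)$ is a rooted member of $\mathcal F$. For each $v\in N^+(\pi(Y))$, the parallel arcs force $v^-\in Y$, and so $(v^-,v^+)\in\partial Y$. Hence $|N^+(\pi(Y))|\le k$.

Conversely, let $X\in\mathcal F$ be rooted with $|N^+(X)|\le k$. Let $Y$ consist of all $v^+$ with $v\in X$ and all $v^-$ such that $v$ has an in-neighbor in $X$. Then $Y$ is rooted, $\pi(Y)=X$, and $\partial Y=\{(v^-,v^+)\mid v\in N^+(X)\}$.

It follows that every maximal set $X$ equals $\pi(Y)$ for some maximal solution $Y$ in $D'$. The lemma now follows from Theorem 3.1. ∎

*Proof of Theorem 4.1.* For each vertex $s$, let $\mathcal F_s$ be the family of all sets that contain $s$ and induce a strongly connected subgraph of $D$. This family is union-closed, and its members are rooted at $s$. For a set $U$ containing $s$, the oracle returns the strong component of $s$ in $D[U]$. For other sets it returns $\bot$.

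The weights are nonnegative. It therefore suffices to apply Lemma 4.2 for every $s$ and to check the weights of the listed sets.

For the in-secluded variant, reverse all arcs. For the total variant, keep the families $\mathcal F_s$, but apply Lemma 4.2 to the digraph obtained from $D$ by adding the reverse of each arc. ∎

The same argument applies to other notions of cohesion. In the following, $d$ may be part of the input.

**Corollary 4.3.** *In an undirected graph with nonnegative vertex weights, one can find in $2^{O(k\log k)}n^{O(1)}$ time a heaviest connected induced subgraph that has at most $k$ neighbors and minimum degree at least $d$. The same holds for $d$-edge-connected induced subgraphs.*

*Proof.* Replace each edge by two opposite arcs, and try all roots $s$. Both properties are preserved by unions of sets containing $s$. For the first property, the oracle repeatedly removes vertices of degree less than $d$. For the second, it repeatedly finds a cut with fewer than $d$ edges and keeps the side containing $s$. Now apply Lemma 4.2. ∎

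## 5. Multi-Budgeted Important Cuts

In this section, we show that Theorem 3.1 is optimal up to the constant in the exponent.

For an $s$-$t$ cut $Z\subseteq E$, let $R(Z)$ be the set of vertices reachable from $s$ in $D-Z$. Following Kratsch et al. [12], we call an inclusion-wise minimal cut $Z$ *important* if there is no cut $Z'$ with $R(Z')\supsetneq R(Z)$ and $|Z'\cap E_i|\le|Z\cap E_i|$ for all $i$. An arc that counts towards several budgets can be replaced by one parallel copy per color. Kratsch et al. bounded the number of important cuts within the budgets by $2^{O(k^2\log k)}$.

**Theorem 5.1.** *There are $2^{O(k\log k)}$ important cuts $Z$ with $|Z\cap E_i|\le k_i$ for all $i$, and they can be listed in $2^{O(k\log k)}n^{O(1)}$ time. Some instances have $k!$ such cuts, and hence some instances of Union-Closed Secluded Sets have $k!$ maximal solutions.*

*Proof.* *Upper bound.* Let $\mathcal F$ be the family of all sets that avoid $t$. A minimal cut $Z$ satisfies $Z=\partial R(Z)$. It is important if and only if $R(Z)$ is a maximal solution for the budgets $|Z\cap E_1|,\dots,|Z\cap E_\gamma|$.

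There are at most $\prod_i(k_i+1)\le2^k$ possible budget vectors. For each of them, apply Theorem 3.1. Keep the boundaries that are minimal cuts and use exactly these budgets.

*Lower bound.* Take $k$ internally disjoint $s$-$t$ paths with $k$ arcs each. The $a$-th arc of each path has color $a$, and every color has budget one.

The boundary of a solution contains an arc of each path, and so it contains exactly one arc of each path and one of each color. Thus the solutions correspond to the permutations of $[k]$, and their boundaries are minimal cuts. Each solution has $1+\binom k2$ vertices, so all $k!$ solutions are maximal. ∎

## 6. Constrained Reachability

Finally, we show that closure under unions cannot be relaxed for Boolean constraints. Fix a finite set $\Gamma$ of Boolean relations.

**Problem ($\Gamma$-Constrained Reachability).**
*Input:* A digraph $D$, a root $s$, an integer $k$, and a set of constraints. Each constraint has the form $v=0$, $v=1$, or $(v_1,\dots,v_r)\in R$, where $R\in\Gamma$ and $v,v_1,\dots,v_r$ are vertices.
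*Question:* Can at most $k$ arcs be deleted so that all constraints hold when each vertex reachable from $s$ gets the value $1$ and each other vertex gets the value $0$?

**Theorem 6.1.** *If every relation in $\Gamma$ is closed under coordinatewise disjunction, then $\Gamma$-Constrained Reachability is solvable in $2^{O(k\log k)}$ times a polynomial in the input size. Otherwise, it is W[1]-hard with respect to $k$.*

*Proof.* *Tractability.* The sets whose indicator vectors satisfy all constraints form a union-closed family. We describe its oracle.

Given $U$, consider for each constraint the satisfying assignments to its variables that are $0$ outside $U$. If there is none, return $\bot$. If a variable in $U$ is $0$ in all of them, remove it from $U$ and repeat. No member of the family inside $U$ loses a vertex in this way. When the process stops, $U$ satisfies each constraint, because it induces the disjunction of these assignments. Now apply Theorem 3.1 with one color.

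*Hardness.* Suppose that $R\in\Gamma$ contains two tuples but not their disjunction. Substitute $s$ in the coordinates where both tuples are $1$, and an isolated vertex in those where both are $0$. Substitute a variable $x$ where only the first is $1$, and a variable $y$ where only the second is $1$. This gives a constraint $R'(x,y)$ that accepts $(1,0)$ and $(0,1)$ and rejects $(1,1)$.

We reduce from Multicolored Independent Set, which is W[1]-hard with respect to the number $c$ of vertex classes [6]. We may assume that the vertices of class $i$ are $(i,1),\dots,(i,N)$.

*Construction.* Let $k:=2c$. For each $i\in[c]$, create two paths
$$s,\ p_{i,1},\dots,p_{i,N+1}\qquad\text{and}\qquad s,\ p'_{i,1},\dots,p'_{i,N+1}.$$
Require $p_{i,1}=p'_{i,1}=1$ and $p_{i,N+1}=p'_{i,N+1}=0$. Add the constraint $R'(p_{i,a},p'_{i,N+2-a})$ for each $a\in\{2,\dots,N\}$.

For each edge $\{(i,a),(j,b)\}$ between two classes, create a vertex that is required to be $1$. It has no outgoing arcs, and it has incoming arcs from
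$$p_{i,a+1},\qquad p'_{i,N+2-a},\qquad p_{j,b+1},\qquad p'_{j,N+2-b}.$$

*Correctness.* ($\Rightarrow$) Let $\{(i,\alpha_i)\mid i\in[c]\}$ be an independent set. Delete the path arcs that leave $p_{i,\alpha_i}$ and $p'_{i,N+1-\alpha_i}$. In each constraint $R'$, exactly one of the two vertices is reachable, so the constraint holds.

If $\alpha_i\ne a$, then $p_{i,a+1}$ or $p'_{i,N+2-a}$ is reachable. Every edge has an endpoint that is not selected, so every edge vertex is reachable.

($\Leftarrow$) Each of the $2c$ paths must lose an arc. Hence each loses exactly one, and no other arc is deleted. Let $p_{i,\alpha_i}$ and $p'_{i,\alpha'_i}$ be the last reachable vertices on the two paths of class $i$, where $\alpha_i,\alpha'_i\in[N]$.

We have $\alpha'_i\le N+1-\alpha_i$. This is trivial for $\alpha_i=1$, and otherwise follows from the constraint $R'$ with $a=\alpha_i$. So neither $p_{i,\alpha_i+1}$ nor $p'_{i,N+2-\alpha_i}$ is reachable.

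If $(i,\alpha_i)$ and $(j,\alpha_j)$ were adjacent, then their edge vertex would be unreachable, a contradiction. Thus the vertices $(i,\alpha_i)$ form an independent set. ∎

## 7. Summary and Future Work

We showed that the maximal secluded rooted members of any union-closed family can be listed in $2^{O(k\log k)}n^{O(1)}$ time in general digraphs. This makes all three secluded variants of Strongly Connected Subgraph fixed-parameter tractable.

Our lower bound of $k!$ uses $k$ colors. For a single color, we only know the lower bound $2^{\Omega(k)}$ that already holds for important separators, and we leave open whether the number of maximal solutions is $2^{O(k)}$. It is also open whether Out-Secluded Strongly Connected Subgraph has a single-exponential algorithm. Another direction is to combine union-closed with hereditary properties in graph classes where both are tractable, such as undirected graphs and Eulerian digraphs.
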